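\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Maximal Haagerup subalgebras arising from subgroups]{Maximal Haagerup subalgebras in $L(\Z^2\rtimes SL_2(\Z))$ arising from subgroups: a generic but non-Borel property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang proved that $L(SL_2(\Z))$ is maximal Haagerup in $L(\Z^2\rtimes SL_2(\Z))$. We study how far this extends to the other non-amenable maximal Haagerup subgroups $H$. We show that $L(H)$ is maximal Haagerup for all $H$ in an explicit dense $G_\delta$ set containing $SL_2(\Z)$. Our main result is that the set of all $H$ with this property is complete coanalytic, so that no Borel condition on $H$ characterizes it. The proof encodes trees by linear patterns which a subset of the circle has to avoid, and these patterns by relations in $H$.
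\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A von Neumann subalgebra of a finite von Neumann algebra is \emph{maximal Haagerup} if it is maximal among the von Neumann subalgebras with the Haagerup property \cite{choda, jolissaint}. Maximal Haagerup subgroups are defined in the same way. If $L(H)\subset L(G)$ is maximal Haagerup, then so is $H<G$. This paper concerns the converse for $G=\Z^2\rtimes SL_2(\Z)$.

Jiang and Skalski \cite[Theorem 2.12]{js} divided the maximal Haagerup subgroups of $G$ into two classes. The amenable ones contain $\Z^2$ and are countable in number; for their von Neumann algebras, see \cite{js, jv}. The non-amenable ones are those which are maximal subject to meeting $\Z^2$ trivially. They form a Polish space $\cH$ in the topology inherited from $\{0,1\}^G$. We set
\[\cM=\{H\in\cH: L(H)\text{ is maximal Haagerup in }L(G)\}.\]
The main theorem of \cite{jiang} says that $SL_2(\Z)\in\cM$. Further elements of $\cH$ were constructed in \cite{js, valette}, and the relation between the two notions of maximality is raised in \cite[Remark 1.2]{valette}. One would like a condition on $H$ which is necessary and sufficient for $H\in\cM$. We prove that Jiang's theorem extends to a generic $H$, but that no such condition can be Borel.

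Let $\pi:G\to SL_2(\Z)$ be the quotient map. Call $K<SL_2(\Z)$ \emph{thick} if $K\cap\gamma K\gamma^{-1}$ is non-amenable for every $\gamma\in SL_2(\Z)$. For instance, every subgroup containing an infinite normal subgroup of $SL_2(\Z)$ is thick.

\begin{theorem}\label{main}
\begin{enumerate}
\item The groups $H\in\cH$ with $\pi(H)$ thick form a dense $G_\delta$ subset of $\cH$, which is contained in $\cM$.
\item The set $\cM$ is complete coanalytic, and in particular not Borel. More precisely, let $H\in\cH$. If $\pi(H)$ has finite index, then $H$ is an isolated point of $\cH$ and lies in $\cM$. Otherwise $\cM\cap\cU$ is complete coanalytic for every open neighbourhood $\cU$ of $H$.
\end{enumerate}
\end{theorem}

Any condition built from statements ``$g\in H$'' by negations and countable conjunctions is Borel. So (2) excludes every criterion, of whatever length, which quantifies only over elements, finite subsets or finitely generated subgroups of $G$. By contrast, $\cH$ itself is a $G_\delta$ set. Theorem \ref{main} also shows that $\cM$ and its complement are both dense among the non-isolated points of $\cH$. Its proof gives the following.

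\begin{corollary}\label{cor: effros}
The set of maximal Haagerup subalgebras of $L(\Z^2\rtimes SL_2(\Z))$ is complete coanalytic in the space of all von Neumann subalgebras.
\end{corollary}

On the way to (1) we strengthen the theorem of \cite{jiang} to an absorption statement. If $K<SL_2(\Z)$ is thick, then every Haagerup subalgebra containing $L(K)$ lies in $L(SL_2(\Z))$ (Theorem \ref{thm: thick}).

Here is an outline of the proof of (2). For non-amenable $H$, an algebra $P\supset L(H)$ has the Haagerup property exactly when it is orthogonal to $L(\Z^2)$. Given $g\notin H$, we arrange relations
\[h_mg\cdots h_2g\,h_1g\in\Z^2\setminus\{0\},\qquad h_i\in H.\]
Orthogonality then forces a measurable subset of the circle, which is null only if $u_g\perp P$, to avoid a prescribed linear pattern. To each tree $T$ we attach a family of patterns which can be avoided by a set of positive measure if and only if $T$ has an infinite branch. We build $H_T\in\cH$ so as to impose this family for all relevant $g$. If $T$ has no infinite branch, it follows that $P=L(H_T)$. If it has one, the avoiding set yields a symmetry in $L(G)$ which is free from $L(H_T)$.

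Several ideas are borrowed. The function $g\mapsto\tau(E_P(u_g)u_g^*)$ is the basic tool of the character approach to invariant subalgebras, and Jiang and Li \cite{jl} combine it with the classification of invariant measures on the torus. Locating $u_g^*E_P(u_g)$ in a relative commutant is the method of \cite{jiang}. The construction of maximal subgroups by repeated ping-pong goes back to Margulis and Soifer \cite{ms}. Lemma \ref{lem: rotation} is a variant of the Wiener--Wintner theorem \cite{ww}, and the symmetry comes from a free product of equivalence relations in the sense of \cite{gaboriau}. Coding trees by divisibility conditions is a familiar device in the theory of countable abelian groups.

\medskip
\noindent\textbf{Organization of the paper:} Section \ref{sec: prelim} collects background. Part (1) of Theorem \ref{main} is proved in Section \ref{sec: thick}. Section \ref{sec: patterns} passes from trees to patterns. Section \ref{sec: construction} passes from patterns to subgroups and proves part (2) and Corollary \ref{cor: effros}.

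\medskip
\noindent\textbf{Notations:}
\begin{itemize}
\item $V=\Z^2$, with basis $e_1,e_2$; $\Gamma=SL_2(\Z)$; $G=V\rtimes\Gamma$; $M=L(G)$, with trace $\tau$; and $A=L(V)$. The $\tau$-preserving conditional expectation onto $P\subset M$ is $E_P$.
\item $\T=\R/\Z$, and $X=\mathrm{Hom}(V,\T)$ carries the Haar measure $\mu$ and the action $(\gamma x)(v)=x(\gamma^{-1}v)$. We identify $A$ with $L^\infty(X)$ by $u_v(x)=e^{2\pi ix(v)}$, so that $u_\gamma^*fu_\gamma=f\circ\gamma$.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

\subsection{The Haagerup property and the torus}
A countable group has the Haagerup property if and only if its von Neumann algebra does \cite{choda}. The property passes to subalgebras, corners and amplifications \cite{jolissaint}. It holds for $\Gamma$ and is stable under free products of groups \cite{ccjjv}.

The action $\Gamma\curvearrowright(X,\mu)$ is essentially free, and hyperbolic matrices are mixing. Stabilizers of non-zero vectors and centralizers of non-central elements in $\Gamma$ are abelian. For a non-amenable $K<\Gamma$ we use two theorems.
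\begin{itemize}
\item The pair $(V\rtimes K,V)$ has relative property (T) \cite{burger}. Hence the II$_1$ factor $A\rtimes K$ is not Haagerup.
\item Every $K$-invariant probability measure on $X$ is a convex combination of $\mu$ and an atomic measure \cite{bflm0, bflm}.
\end{itemize}

\subsection{Spaces of subgroups and subalgebras}
By \cite[Theorem 2.12]{js}, a non-amenable $H<G$ lies in $\cH$ if and only if
\begin{equation}\label{eq: H}
H\cap V=\{0\}\quad\text{and}\quad\langle H,g\rangle\cap V\neq\{0\}\ \text{ for all }g\notin H.
\end{equation}

\begin{lemma}\label{lem: space}
The set $\cH$ is $G_\delta$ in $\{0,1\}^G$. Let $H\in\cH$. The sets $\cU(H_0)=\{H'\in\cH:H_0\subset H'\}$, with $H_0<H$ finitely generated, form a neighbourhood basis of $H$. If $\pi(H)$ has finite index, then $H$ is isolated. Otherwise $-1\notin\pi(H)$.
\end{lemma}
\begin{proof}
Both non-amenability and the condition $\langle H,g\rangle\cap V\neq\{0\}$ are witnessed by finitely many elements of $H$. With \eqref{eq: H}, this gives the first two assertions. If $\pi(H)$ has finite index, then $H$ is finitely generated and $\cU(H)=\{H\}$. If $s=(z,-1)\in H$, then $s$ is central in $H$, because $\pi|_H$ is injective. Its centralizer $\{(v,\gamma):2v+\gamma z=z\}$ meets $V$ trivially, so it equals $H$. Thus $\pi(H)$ contains the congruence subgroup of level $2$.
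\end{proof}

A \emph{tree} is a subset of $\N^{<\N}$ closed under initial segments. It is \emph{well-founded} if it has no infinite branch. A coanalytic subset of a Polish space is \emph{complete} if every coanalytic set is its preimage under a Borel map. Such a set is not Borel. The well-founded trees form a complete coanalytic subset of the compact space of trees \cite[Theorem 27.1]{kechris}.

The von Neumann subalgebras $P\subset M$ form a Polish space for pointwise $\|\cdot\|_2$-convergence of $E_P$ \cite{hw}, and $H\mapsto L(H)$ is continuous.

\begin{lemma}\label{lem: upper}
The set of maximal Haagerup subalgebras of $M$ is coanalytic. Hence so is $\cM$.
\end{lemma}
\begin{proof}
Composing with $E_P$, one sees that $P$ is Haagerup if and only if the following holds for all finite $F\subset G$ and $n\geq1$: there is a $\tau$-preserving unital completely positive map $\Theta$ on $M$, compact on $L^2(M)$, with $\|\Theta(E_P(u_g))-E_P(u_g)\|_2<1/n$ for $g\in F$. For fixed $F$ and $n$, this is an open condition on $P$. So the Haagerup subalgebras form a $G_\delta$ set, and being strictly contained in one of them is an analytic condition.
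\end{proof}

\subsection{Ping-pong}
Let $\Gamma$ act on the projective line $\R\cup\{\infty\}$, where $\infty=\R e_1$. Call $\Lambda<\Gamma$ \emph{small} if there is an open interval $U\ni\infty$ with $\lambda U\cap U=\emptyset$ for all $\lambda\in\Lambda\setminus\{1\}$. Then $-1\notin\Lambda$, and the limit set of $\Lambda$ misses $U$.

We use standard facts on Fuchsian groups \cite{beardon}. The limit set is either the whole circle or nowhere dense, and the action on its complement is properly discontinuous. A finitely generated group whose limit set is the whole circle has finite covolume.

\begin{lemma}\label{lem: pingpong}
\begin{enumerate}
\item A finitely generated subgroup of infinite index in $\Gamma$ which does not contain $-1$ has a small conjugate.
\item Let $\Lambda$ be small, and let $\gamma_1,\dots,\gamma_k\in\Gamma$ have distinct cosets $\pm\Lambda\gamma_i$. There is $y\in\Gamma$ of trace greater than $6$ such that $\Lambda$ and the groups $\langle\gamma_iy\gamma_i^{-1}\rangle$ generate their free product, and this product is small.
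\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a rational point outside the limit set. Its stabilizer is finite, hence trivial. Move this point to $\infty$.

(2) Choose a transcendental $\xi$ such that no $\gamma_i\xi$ lies in the limit set of $\Lambda$. The points $\lambda\gamma_i\xi$ and $\lambda\infty$, for $\lambda\in\Lambda$, are pairwise distinct. So there are open intervals $J\ni\xi$ and $U\ni\infty$ such that the sets $\lambda\gamma_iJ$ and $\lambda U$ are pairwise disjoint. Let $y$ be a high even power of a hyperbolic matrix with both fixed points in $J$. Then $y^n$ maps the complement of $J$ into $J$ for all $n\neq0$. An element of the abstract free product outside $\Lambda$ can be written as
\[(b_qy^{n_q}b_q^{-1})\cdots(b_1y^{n_1}b_1^{-1})\lambda,\qquad \lambda\in\Lambda,\quad n_j\ne0,\quad b_j\in\textstyle\bigcup_i\Lambda\gamma_i,\quad b_j\neq b_{j+1}.\]
It maps $U$ into $b_qJ$, which is disjoint from $U$.
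\end{proof}

\section{Intermediate Haagerup subalgebras: thick subgroups}\label{sec: thick}

This section proves the following theorem and deduces Theorem \ref{main}(1) from it.

\begin{theorem}\label{thm: thick}
Let $H<G$ satisfy $H\cap V=\{0\}$, with $\pi(H)$ thick. Every Haagerup subalgebra $P\supset L(H)$ of $M$ is contained in $L(H')$ for a subgroup $H'\supset H$ with $H'\cap V=\{0\}$. If $H\subset\Gamma$, one can take $H'=\Gamma$.
\end{theorem}

For $L(H)\subset P\subset M$, put
\[\varphi(g)=\tau(E_P(u_g)u_g^*)=\|E_P(u_g)\|_2^2\in[0,1].\]
This function is $H$-bi-invariant, and every element of $P$ has its Fourier support in $\{\varphi>0\}$.

\begin{proposition}\label{prop: orth}
Let $H<G$ be non-amenable and $L(H)\subset P\subset M$. Then $P$ is Haagerup if and only if $\varphi$ vanishes on $V\setminus\{0\}$. In this case
\begin{equation}\label{eq: fibre}
\sum_{g\in\pi^{-1}(\gamma)}\varphi(g)\leq1\quad\text{for all }\gamma\in\Gamma.
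\end{equation}
\end{proposition}
\begin{proof}
Let $K=\pi(H)$, and let $e_P$ be the Jones projection. The group $G$ acts by conjugation on $L^2(\langle M,e_P\rangle,\mathrm{Tr})$. The vector $e_P$ is fixed by $H$, and its matrix coefficient is $\varphi$. Hence $\varphi|_V$ is the Fourier transform of a $K$-invariant probability measure $\nu$ on $X$.

Suppose that $\varphi(v)\neq0$ for some $v\neq0$. Then $\nu\neq\mu$, so $\nu$ has an atom. By Wiener's lemma, $\varphi^2$ has positive mean over $V$, and so does $\varphi\geq\varphi^2$. Therefore the projection of $e_P$ onto the $V$-fixed vectors is non-zero. As $V$ is normal, this vector is also fixed by $H$. It is thus central for $L(VH)=A\rtimes K$. By Popa's intertwining theorem \cite[Theorem 2.1]{popa}, a non-zero corner of the factor $A\rtimes K$ embeds into a corner of $P$. So $P$ is not Haagerup.

Now suppose that $\varphi$ vanishes on $V\setminus\{0\}$. The projections $u_v^*e_Pu_v$, for $v\in V$, are then pairwise orthogonal. Since $\varphi(v\gamma)=\langle u_v^*e_Pu_v\delta_\gamma,\delta_\gamma\rangle$, we get \eqref{eq: fibre}. It says that $e_Pq_\gamma e_P$ is of trace class, where $q_\gamma$ is the projection onto $\ell^2(\pi^{-1}(\gamma))$. Let $\chi_n\in c_0(\Gamma)$ be normalized positive definite functions tending to $1$ pointwise. The multiplier of $\chi_n\circ\pi$, followed by $E_P$, acts on $L^2(P)$ as the compact operator $\sum_\gamma\chi_n(\gamma)e_Pq_\gamma e_P$. These maps show that $P$ is Haagerup.
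\end{proof}

We shall use the following formula. If $h=(v,y)$, $h'=(v',y')$ and $y'\gamma=\gamma y$, then
\begin{equation}\label{eq: affine}
h'\,(z,\gamma)\,h^{-1}=(y'z+v'-\gamma v,\ \gamma)\quad\text{for all }z\in V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: thick}]
Put $K=\pi(H)$ and $S=\{\varphi>0\}$.

\textbf{Step 1}: the fibres of $S$.

Fix $\gamma\in\Gamma$. The group of pairs $(h',h)\in H\times H$ with $\pi(h')\gamma=\gamma\pi(h)$ acts on $\pi^{-1}(\gamma)$ by \eqref{eq: affine}. The linear parts form the non-amenable group $K\cap\gamma K\gamma^{-1}$, which has no finite orbit in $V\setminus\{0\}$. So at most one point of the fibre has a finite orbit, and such a point is fixed. By \eqref{eq: fibre}, the points of $S$ have finite orbits.

It follows that $\pi|_S$ is injective, and that $H_g=H\cap g^{-1}Hg$ is non-amenable for $g\in S$. If $H\subset\Gamma$, then $\gamma$ itself is a fixed point. In that case $S\subset\Gamma$, and $P\subset L(\Gamma)$.

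\textbf{Step 2}: $S$ lies in a subgroup meeting $V$ trivially.

For $g\in S$, let $Z_g$ be the group of elements of $G$ which centralize a finite index subgroup of $H_g$. It meets $V$ trivially and $\pi(Z_g)\subset\{\pm1\}$, so $|Z_g|\leq2$.

Suppose first that some $s\in\pi^{-1}(-1)$ centralizes $H$. For $g\in S$, both $s$ and $g^{-1}sg$ lie in $Z_g$, so they are equal. We take for $H'$ the centralizer of $s$.

Suppose now that there is no such element, and let $g\in S$. Since $u_g^*E_P(u_g)$ commutes with $L(H_g)$, it lies in $L(Z_g)$. Assume that it is not a scalar. Then $E_P(u_g)=u_g(\alpha+\beta u_s)$, with $\alpha=\varphi(g)>0$, $\beta\neq0$ and $\pi(s)=-1$. Choose $h\in H$ with $shs\neq h$. The element $E_P(u_g)u_hE_P(u_g)^*$ of $P$ has the coefficients $\alpha^2$ at $ghg^{-1}$ and $|\beta|^2$ at $gshsg^{-1}$. This contradicts the injectivity of $\pi|_S$. Hence $u_g\in P$. So $S=\{g:u_g\in P\}$ is a group, and we take $H'=S$.
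\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Theorem \ref{thm: thick} and \eqref{eq: H} give the inclusion in $\cM$. For fixed $\gamma$, the set of $H\in\cH$ with $\pi(H)\cap\gamma\pi(H)\gamma^{-1}$ non-amenable is open. By Baire's theorem, it suffices to show that it is dense.

It contains all $H$ with $\pi(H)$ of finite index. By Lemmas \ref{lem: space} and \ref{lem: pingpong}(1), and after a conjugation, it remains to show that it meets $\cU(H_0)$ when $H_0\cap V=\{0\}$ and $\pi(H_0)$ is small and non-amenable. Use Lemma \ref{lem: pingpong}(2) twice to adjoin free generators $y,\gamma y\gamma^{-1}$ and $y',\gamma y'\gamma^{-1}$ to $\pi(H_0)$, stopping early if the group already contains $\gamma$ or $-\gamma$. The resulting group meets its conjugate by $\gamma$ in a non-amenable group. Together with $H_0$, the new generators generate a subgroup meeting $V$ trivially. By Zorn's lemma it lies in an element of $\cH$.
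\end{proof}

\section{From trees to patterns on the circle}\label{sec: patterns}

\subsection{A linear system}
Let $\Sigma=(\{2,3\}\times\N)^{<\N}$. For $s\in\Sigma$, let $\bar s\in\N^{<\N}$ be its sequence of second coordinates. We use unknowns $z_\alpha$ indexed by the countable set
\[\cA=\Sigma\ \sqcup\ (\Sigma\times\{2,3\})\ \sqcup\ (\Sigma\times\{2,3\}\times\N).\]
Fix positive integers $Q_\alpha$ with $\sum_\alpha1/Q_\alpha\leq1/2$. For each $(s,q,n)$, fix a power $N_{s,q,n}$ of $q$ with $N_{s,q,n}\geq n\cdot(Q_{s,q,n}!)$. To a tree $T$ we attach the system
\begin{equation}\label{eq: system}
\begin{aligned}
z_s&=0&&\text{if }\bar s\notin T,\\
z_s&=z_{s,2}+z_{s,3}&&\text{for all }s,\\
z_{s,q}&=\sum_{j<n}z_{s^\frown(q,j)}+N_{s,q,n}\,z_{s,q,n}\quad&&\text{for all }s,q,n.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem: system}
If $T$ has an infinite branch, then \eqref{eq: system} has an integer solution with $z_\emptyset=1$. Conversely, if \eqref{eq: system} has a rational solution with $z_\emptyset\neq0$ and $Q_\alpha!\,z_\alpha\in\Z$ for all $\alpha$, then $T$ has an infinite branch.
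\end{lemma}
\begin{proof}
Fix a branch. Set $z_s$, $z_{s,q}$ and $z_{s,q,n}$ equal to zero when $\bar s$ is not on it. Define the other values recursively, starting from $z_\emptyset=1$. Suppose that $z_s$ is defined and $\bar s^\frown j$ is on the branch. By B\'ezout's identity, we can write $z_s=z_{s,2}+z_{s,3}$ with $z_{s,q}$ divisible by $N_{s,q,n}$ for all $n\leq j$. Put $z_{s^\frown(q,j)}=z_{s,q}$. Put $z_{s,q,n}=z_{s,q}/N_{s,q,n}$ for $n\leq j$, and $z_{s,q,n}=0$ for $n>j$. This solves \eqref{eq: system}.

For the converse, let $z_s\neq0$, and choose $q$ with $z_{s,q}\neq0$. If all $z_{s^\frown(q,j)}$ were zero, then $|z_{s,q}|=N_{s,q,n}|z_{s,q,n}|\geq n$ for every $n$, which is absurd. So some $z_{s^\frown(q,j)}$ is non-zero. Starting from $\emptyset$ and using the first line of \eqref{eq: system}, we obtain an infinite branch.
\end{proof}

\subsection{Forbidden sets and patterns}
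Let $I_\alpha\subset\T$ be the open arc of length $1/Q_\alpha$ centred at $0$ if $\alpha=\emptyset$, and at $1/2$ otherwise. Let $C_T\subset\T^{\cA}$ be the compact group of solutions of \eqref{eq: system} in $\T$, and put
\[F_T=\{z\in C_T:z_\alpha\notin I_\alpha\text{ for all }\alpha\}.\]
This set is closed and symmetric. Call a finite set $\Phi\subset V$ \emph{$T$-forbidden} if no homomorphism $\theta:V\to C_T$ maps $\Phi$ into $F_T$.

The empty set is not forbidden. A forbidden set remains so if we enlarge it, move it by an element of $\Gamma$, or change the signs of some of its vectors. For fixed $\Phi$, the pairs $(T,\theta)$ with $\theta(V)\subset C_T$ and $\theta(\Phi)\subset F_T$ form a compact set. So ``$\Phi$ is $T$-forbidden'' is an open condition on $T$.

A \emph{$T$-pattern} is a tuple $(\psi_i)_{i\in\Z/m}$ of pairwise non-parallel primitive vectors, with $m=6r$ and $r\geq1$, in which any $2r$ cyclically consecutive vectors form a $T$-forbidden set.

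\begin{proposition}\label{prop: patterns}
Let $T$ be a tree.
\begin{enumerate}
\item If $T$ has an infinite branch, there is a Borel set $B\subset\T$ of measure at least $1/2$ such that $x(\Phi)\not\subset B$ for all $x\in X$ and all $T$-forbidden $\Phi$.
\item If $T$ is well-founded, then for every Borel set $B\subset\T$ of positive measure there is a $T$-pattern with $\mu\{x:x(\psi_i)\in B\text{ for all }i\}>0$.
\item In both cases, $T$-patterns exist.
\end{enumerate}
\end{proposition}

Let $\cP$ be the set of primitive vectors whose first non-zero coordinate is positive. Its elements are pairwise non-parallel.

\begin{lemma}\label{lem: rotation}
Let $B\subset\T$ have positive measure, and put $D_x=\{\psi\in\cP:x(\psi)\in B\}$. Almost every $x\in X$ is injective and has the following property. If $y\in X$ and $y(D_x)$ misses an open arc $I$ of length $1/Q$, with $Q$ a positive integer, then $Q!\,y=nx$ for some $n\in\Z$. Moreover, $n\neq0$ if $0\in I$.
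\end{lemma}
\begin{proof}
Choose trigonometric polynomials $f_j\to1_B$ in $L^1(\T)$. For a basis $(v,v')$ of $V$, the pair $(x(v),x(v'))$ is uniformly distributed in $\T^2$. By the theorems of Birkhoff and Fubini, almost every $x$ is injective and satisfies the following for every basis and every $d\geq1$: the averages of $1_B$ and of each $|1_B-f_j|$ along the sequence $(x(v+kdv'))_{k\geq0}$ converge to their integrals. Fix such an $x$. Comparing $1_B$ with $f_j$ gives
\begin{equation}\label{eq: ww}
\frac1N\sum_{k<N}1_B(x(v+kv'))\,e^{2\pi ik\beta}\longrightarrow0\quad\text{for all }\beta\in\T\setminus\Z x(v').
\end{equation}

Let $v'\in\cP$, and complete it to a basis by some $v\in\cP$. Then $v+kv'\in\cP$ for all $k\geq0$. Let $\nu$ be a weak$^*$ limit point of the measures
\[\frac1N\sum_{k<N}1_B(x(v+kv'))\,\delta_{y(v+kv')}.\]
Then $\nu\neq0$ and $\nu(I)=0$. Write $\{j\in\Z:jy(v')\in\Z x(v')\}=d\Z$, with $d\geq0$. By \eqref{eq: ww}, the Fourier transform of $\nu$ vanishes outside $d\Z$. If $d=0$, then $\nu$ is a multiple of Lebesgue measure. If $d>Q$, then $\nu$ is invariant under rotation by $1/d$, and the corresponding translates of $I$ cover $\T$. Both are impossible. So $1\leq d\leq Q$, and $Q!\,y(v')\in\Z x(v')$. Apply this to $v'=e_1,e_2,e_1+e_2$. As $x$ is injective, the three integers obtained are equal, and $Q!\,y=nx$.

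Suppose that $n=0$. Then $y(V)$ is finite cyclic, of order $d$ say. By the Smith normal form, there is a basis $v,v'\in\cP$ with $y(v)=0$. Some vector $v+kdv'$ lies in $D_x$, and $y$ vanishes on it. Hence $0\notin I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: patterns}]
(1) Take an integer solution of \eqref{eq: system} with $z_\emptyset=1$, and put
\[B=\{t\in\T:z_\alpha t\notin I_\alpha\text{ for all }\alpha\}.\]
An index with $z_\alpha=0$ removes nothing from $\T$, and any other index removes a set of measure $1/Q_\alpha$. So $B$ has measure at least $1/2$. For $x\in X$, the homomorphism $v\mapsto(z_\alpha x(v))_\alpha$ maps $V$ into $C_T$ and $x^{-1}(B)$ into $F_T$. Thus $x^{-1}(B)$ contains no forbidden set.

(2) We claim that $Y=\{x:x(\Phi)\subset B\}$ has positive measure for some forbidden $\Phi\subset\cP$. Otherwise, there is $x$ as in Lemma \ref{lem: rotation} such that $D_x$ contains no forbidden set. By compactness, some homomorphism $\theta:V\to C_T$ maps $D_x$ into $F_T$. Its coordinates $\theta_\alpha\in X$ solve \eqref{eq: system}. The lemma gives $Q_\alpha!\,\theta_\alpha=n_\alpha x$, with $n_\emptyset\neq0$. Since $x$ has infinite order, the rational numbers $n_\alpha/Q_\alpha!$ also solve \eqref{eq: system}. This contradicts Lemma \ref{lem: system} and proves the claim.

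Let $r=|\Phi|$, and let $\eta\in\Gamma$ be hyperbolic. It is mixing and has no periodic rational line. So, for sufficiently fast increasing $k_1,\dots,k_6$, the set $\bigcap_j\eta^{k_j}Y$ has positive measure, and the $6r$ vectors in the blocks $\eta^{k_1}\Phi,\dots,\eta^{k_6}\Phi$ are pairwise non-parallel. List them block by block. Any $2r$ cyclically consecutive vectors include a whole block, so this is the required pattern.

(3) By the last paragraph with $B=\T$, it suffices to find a forbidden subset of $\cP$. If there were none, some $\theta$ would map all of $\cP$ into $F_T$. By Lemma \ref{lem: rotation}, almost every $x$ would satisfy $nx=Q_\emptyset!\,\theta_\emptyset$ for some $n\neq0$. But only countably many $x$ do.
\end{proof}

\section{From patterns to maximal Haagerup subgroups}\label{sec: construction}

We now prove the reduction on which Theorem \ref{main}(2) rests.

\begin{theorem}\label{thm: reduction}
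Let $H_0<G$ be finitely generated, with $H_0\cap V=\{0\}$ and $\pi(H_0)$ small. There is a Borel map $T\mapsto H_T$ from trees to $\cH$, with $H_0\subset H_T$, such that:
\begin{enumerate}
\item if $T$ is well-founded, then $L(H_T)$ is maximal Haagerup in $M$;
\item otherwise, the inclusion $L(H_T)\subset M$ extends to an embedding of $L(H_T*\Z/2)$ into $M$.
\end{enumerate}
\end{theorem}

\subsection{Admissible words}
Fix a tree $T$ and an element $c\in\Gamma$ of infinite order. For $K<\Gamma$, consider reduced words $\omega$ in the abstract free product $K*\langle c\rangle$, and write $\bar\omega\in\Gamma$ for the value of $\omega$. An occurrence of $c$, say $\omega=\omega'c\,\omega''$, has \emph{position} $\overline{\omega''}$. An occurrence of $c^{-1}$, say $\omega=\omega'c^{-1}\omega''$, has position $c^{-1}\overline{\omega''}$. Put
\[\Phi(\omega)=\{p^{-1}e_1:p\text{ is the position of a letter }c^{\pm1}\text{ of }\omega\}.\]
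Thus $x(\Phi(\omega))\subset B$ means that $\omega$ can be applied to $x$, letter by letter, when $c$ is restricted to the set $\{x':x'(e_1)\in B\}$.

Call $\omega$ \emph{admissible} if $\Phi(\omega)$ is not $T$-forbidden. Elements of $K$ are admissible. Subwords and inverses of an admissible word $\omega$ are admissible, since their sets of vectors are $\Gamma$-translates of subsets of $\Phi(\omega)$.

A \emph{stage} is a pair of finitely generated groups $H<G$ and $\Lambda<\Gamma$ such that, with $K=\pi(H)$:
\begin{itemize}
\item[(S1)] $H\cap V=\{0\}$, and $\Lambda$ is small and contains $K$ and $c$;
\item[(S2)] distinct admissible words in $K*\langle c\rangle$ have distinct values.
\end{itemize}

There are two ways to enlarge a stage. The first is to adjoin free generators to $\Lambda$ by Lemma \ref{lem: pingpong}(2), and arbitrary lifts of them to $H$. This gives a stage. Indeed, the subwords between the new letters of an admissible word are admissible. By (S2), each is determined by its value in $\Lambda$, and this value is $1$ only for the empty word. So (S2) for the new pair follows from the normal form in a free product.

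The second way is given by the next lemma. Let $(H,\Lambda)$ be a stage and $\ell\in\Lambda\setminus K$. If $\ell$ is the value of an admissible word $\omega_\ell$, let $p(\ell)\in\Lambda$ be the position of the rightmost letter $c^{\pm1}$ of $\omega_\ell$. Otherwise put $p(\ell)=1$. For $b\in M$ and $p\in\Gamma$, define $f_{b,p}\in L^\infty(\T)$ by
\[f_{b,p}(x(e_1))=E_{L(\Z e_1)}\big(|E_A(b)\circ p^{-1}|^2\big)(x).\]

\begin{lemma}\label{lem: polygon}
Let $(H,\Lambda)$ be a stage. Let $g\in G$ satisfy $\pi(g)=\varepsilon\ell$, with $\varepsilon=\pm1$ and $\ell\in\Lambda\setminus K$, and put $p=p(\ell)$. Let $(\psi_1,\dots,\psi_m)$ be a $T$-pattern, and let $\Omega\subset\pi^{-1}(\pm\Lambda)$ be finite. There are $g_1,\dots,g_m\in G$, a vector $v_0\neq0$ and a finite set $W\subset V\setminus\{-v_0\}$ with the following properties.
\begin{enumerate}
\item Put $g_{m+1}=g_1v_0$ and $h_i=g_{i+1}g_i^{-1}g^{-1}$. Then $(\langle H,h_1,\dots,h_m\rangle,\Lambda')$ is a stage for some $\Lambda'\supset\Lambda$.
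\item Put $\Pi(b)=(u_{g_m}^*bu_{g_m})\cdots(u_{g_1}^*bu_{g_1})$, and let $q_W$ be the projection onto $\ell^2(W)$. Every $b$ supported on $\Omega$ satisfies
\[\|q_W\Pi(b)\|_2^2=\int_X\prod_{i=1}^mf_{b,p}(x(\psi_i))\,d\mu(x).\]
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{Step 1}: choice of the elements.

Let $U$ witness that $\Lambda$ is small. Choose $\beta_i\in\Gamma$ with $\beta_i\psi_i=e_1$. For $i\neq j$, the matrix $\beta_j\beta_i^{-1}$ does not fix $\infty$. So there is $R>0$ such that all these matrices map the complement of $[-R,R]$ into $[-R,R]$. Put
\[\gamma_i=\big(\begin{smallmatrix}1&n_i\\0&1\end{smallmatrix}\big)\beta_i,\qquad J_i=[n_i-R,n_i+R],\qquad\Xi=\{p(a-a'):a,a'\in\Omega\cap V\}.\]
Choose the integers $n_1,\dots,n_m$ successively, so large that the $J_i$ are pairwise disjoint subsets of $U$ and
\begin{equation}\label{eq: lacunary}
\xi_1,\dots,\xi_m\in\Xi,\quad\sum_i\gamma_i^{-1}\xi_i=0\quad\Longrightarrow\quad\xi_1,\dots,\xi_m\in\Z e_1.
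\end{equation}
This is possible because $\gamma_i^{-1}\xi=\beta_i^{-1}\xi-n_i\xi^{(2)}\psi_i$, where $\xi^{(2)}$ is the second coordinate. The last term of the sum with $\xi_i^{(2)}\neq0$ then dominates all the others together.

Let $W=\{\sum_i\gamma_i^{-1}pa_i:a_i\in\Omega\cap V\}$, and choose $v_0\neq0$ with $-v_0\notin W$. Let $g_i$ be the product in $G$ of $p^{-1}\gamma_i\in\Gamma$ and $v_i=3^iNe_1\in V$, in this order. To choose $N$, consider the products
\begin{equation}\label{eq: product}
(g_m^{-1}a_mg_m)\cdots(g_1^{-1}a_1g_1),\qquad a_i\in\Omega.
\end{equation}
Suppose that all $\pi(a_i)=\pm1$, and that $D=\{i:\pi(a_i)=-1\}$ is non-empty. Then \eqref{eq: product} differs from its value for $N=0$ by a translation $\sum_{i\in D}\pm2v_i$, of length at least $N$. We take $N$ so large that none of these products lies in $W$.

Finally, put $w_i=\varepsilon^ip^{-1}\gamma_i$, with indices modulo the even number $m$. Then
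\[y_i:=\pi(h_i)=w_{i+1}w_i^{-1}\ell^{-1}.\]
Let $\Lambda'$ be generated by $\Lambda$ and all $w_jw_i^{-1}$.

\textbf{Step 2}: normal forms in $\Lambda'$.

In the abstract free product of $\Lambda$ with the free group on letters $w_i$, the corresponding subgroup consists of the reduced words
\begin{equation}\label{eq: normal}
\lambda_q(w_{j_q}w_{i_q}^{-1})\lambda_{q-1}\cdots\lambda_1(w_{j_1}w_{i_1}^{-1})\lambda_0.
\end{equation}
Here $\lambda_k\in\Lambda$ and $i_k\neq j_k$, and for $0<k<q$ we have $\lambda_k\neq1$ or $j_k\neq i_{k+1}$. Let $U'\subset U$ be an open interval around $\infty$ which misses all $J_i$. The sets $\lambda p^{-1}J_i$ and $\lambda U'$, for $\lambda\in\Lambda$, are pairwise disjoint. For $i\neq j$, the matrix $w_jw_i^{-1}$ maps the complement of $p^{-1}J_i$ into $p^{-1}J_j$. Hence, for $q\geq1$, the value of \eqref{eq: normal} maps $U'$ into $\lambda_qp^{-1}J_{j_q}$. So $\Lambda'$ is small, and each of its elements has a unique expression \eqref{eq: normal}.

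\textbf{Step 3}: proof of (1).

Let $F$ be the free group on letters $y_i$. We show that an admissible word $\omega$ in $(K*F)*\langle c\rangle$ is determined by its value. Applied to words without $c$, this shows that $K*F$ embeds in $\Gamma$, so that $\pi$ is injective on $\langle H,h_1,\dots,h_m\rangle$. Thus both (S1) and (S2) will follow.

Write $\omega=\omega_q\sigma_q\cdots\omega_1\sigma_1\omega_0$ in reduced form, with $\sigma_k\in\{y_i^{\pm1}\}$ and $\omega_k\in K*\langle c\rangle$. Each $\omega_k$ is admissible, hence determined by its value in $\Lambda$. Substitute these values, together with $y_i=w_{i+1}w_i^{-1}\ell^{-1}$.

If $\sigma_{k+1}$ and $\sigma_k$ have opposite exponents, a cancellation of letters $w$ between them requires $\sigma_{k+1}=\sigma_k^{-1}$ and $\bar\omega_k=1$. Then $\omega_k$ would be empty, and $\omega$ would not be reduced. If they have the same exponent, a cancellation occurs exactly when $\sigma_{k+1}\omega_k\sigma_k=(y_{i+1}\omega_\ell y_i)^{\pm1}$ for some $i$. In particular, none occurs if $\omega_\ell$ does not exist.

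Group the letters $\sigma_k$ into maximal \emph{runs} linked by such cancellations. Up to inversion, a run has the form
\[y_{i+d-1}\,\omega_\ell\cdots\omega_\ell\,y_{i+1}\,\omega_\ell\,y_i,\qquad\text{with value }\ w_{i+d}w_i^{-1}\ell^{-1}.\]
For $i<j<i+d$, this word has a letter $c^{\pm1}$ in position $pw_jw_i^{-1}\ell^{-1}$. That letter contributes the vector
\[\ell w_iw_j^{-1}p^{-1}e_1=\pm\ell w_i\psi_j.\]
The run is admissible, so $\{\psi_{i+1},\dots,\psi_{i+d-1}\}$ is not forbidden. With $m=6r$, this gives $d\leq2r<m/2$.

After these cancellations, $\bar\omega$ is therefore in the form \eqref{eq: normal}, with one factor $w_jw_i^{-1}$ for each run. Since $d<m/2$, this factor determines the run, including its direction. So $\bar\omega$ determines all the runs. The $\lambda_k$ then determine the values of the words before, between and after the runs, and (S2) for $(H,\Lambda)$ determines these words.

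\textbf{Step 4}: proof of (2).

The element $\Pi(b)$ is a linear combination of the products \eqref{eq: product}. Such a product lies in $W$ if all $a_i\in V$. We check that it does not lie in $W$ otherwise.

If all $\pi(a_i)=\pm1$, this holds by the choice of $N$. In the remaining case, write $\pi(a_i)=\pm\lambda_i$ with $\lambda_i\in\Lambda$, and let $i_1<\dots<i_q$ be the indices with $\lambda_i\neq1$. Up to sign and conjugation, the image of \eqref{eq: product} in $\Gamma$ is $\lambda_{i_1}$ if $q=1$, and otherwise it is
\[(w_{i_1}w_{i_q}^{-1})\lambda_{i_q}(w_{i_q}w_{i_{q-1}}^{-1})\cdots(w_{i_2}w_{i_1}^{-1})\lambda_{i_1}.\]
By Step 2, this is not $\pm1$.

Consequently $q_W\Pi(b)=\prod_iE_A(b)\circ(p^{-1}\gamma_i)$. Write $|E_A(b)\circ p^{-1}|^2=\sum_{\xi\in\Xi}t_\xi u_\xi$. Then
\[\|q_W\Pi(b)\|_2^2=\int_X\prod_{i=1}^m\Big(\sum_{\xi\in\Xi}t_\xi\,u_{\gamma_i^{-1}\xi}\Big)\,d\mu.\]
By \eqref{eq: lacunary}, we may restrict each sum to $\xi\in\Z e_1$. As $\gamma_i^{-1}e_1=\psi_i$, the $i$-th sum then becomes $f_{b,p}(x(\psi_i))$.
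\end{proof}

\subsection{The subgroups $H_T$}

\begin{proof}[Proof of Theorem \ref{thm: reduction}]
\textbf{Step 1}: the construction.

Say that $H$ \emph{excludes} $\gamma\in\Gamma$ if it contains elements $h=(v,y)$ and $h'=(v',y')$ such that $y'=\gamma y\gamma^{-1}$ is hyperbolic and $v'-\gamma v\notin(1-y')V$. The affine map \eqref{eq: affine} then has no periodic point in $V$, since its only periodic point in $\R^2$ is its fixed point, which is not integral. This has two consequences for every $g\in\pi^{-1}(\gamma)$. First, $h'gh^{-1}g^{-1}\in V\setminus\{0\}$. Second, $\varphi(g)=0$ for every non-negative $H$-bi-invariant function $\varphi$ satisfying \eqref{eq: fibre}.

Apply Lemma \ref{lem: pingpong}(2) three times to obtain a small group
\[\Lambda_1=\pi(H_0)*\langle y_1\rangle*\langle y_2\rangle*\langle c\rangle.\]
This fixes $c$. As $|\det(1-y_1)|>4$, there is $v$ with $2v\notin(1-y_1)V$. Put $H_1=\langle H_0,(v,y_1),y_2\rangle$. Then $(H_1,\Lambda_1)$ is a stage, and $H_1$ is non-amenable and excludes $-1$.

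List all triples $(g,\Psi,\Omega)$, where $g\in G$, $\Psi$ is a finite tuple of vectors and $\Omega\subset G$ is finite, so that each triple occurs infinitely often. Given $(H_k,\Lambda_k)$ and the $k$-th triple, define the next stage as follows.
\begin{enumerate}
\item[(a)] If $\gamma=\pi(g)\notin\pm\Lambda_k$, adjoin free generators $y$ and $y'=\gamma y\gamma^{-1}$ by Lemma \ref{lem: pingpong}(2). Lift them to $(0,y)$ and $(v',y')$, with $v'\notin(1-y')V$. This excludes $\gamma$.
\item[(b)] If $(g,\Psi,\Omega)$ satisfies the hypotheses of Lemma \ref{lem: polygon}, apply that lemma.
\item[(c)] In all other cases, keep the same stage.
\end{enumerate}
Put $H=H_T=\bigcup_kH_k$, $K=\pi(H)$ and $\Lambda=\bigcup_k\Lambda_k$.

A stage is given by finite generating sets. For a given stage, the next one depends on $T$ only through the element $p(\ell)$ and through whether $\Psi$ is a $T$-pattern. Both are Borel in $T$, because being $T$-forbidden is an open condition. All other choices can be taken to be the first suitable ones in fixed enumerations. Hence $T\mapsto H_T$ is Borel.

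\textbf{Step 2}: $H\in\cH$.

The group $H$ is non-amenable and meets $V$ trivially. Let $g\notin H$. There are three cases.
\begin{enumerate}
\item[(i)] $\pi(g)\in\pm K$. Then $gH$ contains a non-zero vector or an element over the excluded matrix $-1$.
\item[(ii)] $\pi(g)\notin\pm\Lambda$. Then $\pi(g)$ is excluded by (a).
\item[(iii)] $\pi(g)=\pm\ell$ with $\ell\in\Lambda\setminus K$. By Proposition \ref{prop: patterns}(3), rule (b) was applied to $g$. It gives $h_mg\cdots h_1g=g_1v_0g_1^{-1}\in V\setminus\{0\}$.
\end{enumerate}
In each case $\langle H,g\rangle\cap V\neq\{0\}$, so \eqref{eq: H} holds.

\textbf{Step 3}: the well-founded case.

Let $T$ be well-founded, and suppose that $P\supsetneq L(H)$ is Haagerup. There is $g\notin H$ with $\varphi(g)>0$. Proposition \ref{prop: orth} shows that $\varphi$ vanishes in cases (i) and (ii). So $P\subset L(\pi^{-1}(\pm\Lambda))$, and $\pi(g)=\pm\ell$ with $\ell\in\Lambda\setminus K$. An admissible word stays admissible at later stages. By (S2), $p(\ell)$ therefore has the same value $p$ at all sufficiently late stages.

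Put $b=u_g^*E_P(u_g)$. Then $\|b\|\leq1$ and $\tau(b)=\varphi(g)>0$. Hence $0\leq f_{b,p}\leq1$ and $f_{b,p}\neq0$. Proposition \ref{prop: patterns}(2), applied to $\{f_{b,p}>0\}$, gives a $T$-pattern $\Psi=(\psi_1,\dots,\psi_m)$ with
\[\delta:=\int_X\prod_{i=1}^mf_{b,p}(x(\psi_i))\,d\mu(x)>0.\]
Choose $\rho>0$ with $m^2\rho^2+2m\rho<\delta$. By Kaplansky's density theorem, there is $b'$ with finite support $\Omega\subset\pi^{-1}(\pm\Lambda)$ such that $\|b'\|\leq1$ and $\|b-b'\|_2\leq\rho$. Rule (b) was applied to $(g,\Psi,\Omega)$ at some stage with $p(\ell)=p$. In the notation of Lemma \ref{lem: polygon},
\[u_{g_1}u_{v_0}\Pi(b)u_{g_1}^*=u_{h_m}E_P(u_g)\cdots u_{h_1}E_P(u_g)\in P.\]
By Proposition \ref{prop: orth}, the Fourier coefficients of this element vanish on $V\setminus\{0\}$. So those of $\Pi(b)$ vanish on $V\setminus\{-v_0\}$, and $q_W\Pi(b)=0$. It follows that
\[\|q_W\Pi(b')\|_2\leq\|\Pi(b')-\Pi(b)\|_2\leq m\rho.\]
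On the other hand, $0\leq f_{b',p}\leq1$ and $\|f_{b,p}-f_{b',p}\|_1\leq2\rho$. So Lemma \ref{lem: polygon}(2) gives
\[\|q_W\Pi(b')\|_2^2\geq\delta-2m\rho.\]
This contradicts the choice of $\rho$, and proves (1).

\textbf{Step 4}: the case of an infinite branch.

Take $B$ from Proposition \ref{prop: patterns}(1), and choose $Z\subset\{x:x(e_1)\in B\}$ with $\mu(Z)=1/2$. We ignore null sets. Since $K$ is ergodic, there is a measurable map $\kappa:cZ\to K$ such that $z\mapsto\kappa(z)z$ is a bijection from $cZ$ onto $X\setminus Z$. Let $t$ be the involution of $X$ which exchanges $Z$ with $X\setminus Z$ and is given on $Z$ by $tx=\kappa(cx)cx$.

\textbf{Claim}: the resulting action of $K*\langle t\rangle$ on $X$ is essentially free.

As $K$ acts freely, it suffices to consider words $k_qtk_{q-1}\cdots k_1tk_0$ with $q\geq1$ and $k_1,\dots,k_{q-1}\neq1$. Follow a point $x$ through such a word. Each $t$ acts as $\kappa(z)c$ or as $c^{-1}\kappa(z)^{-1}$, where $z\in cZ$ is the intermediate point. Substituting these expressions gives a word $\omega$ in $K*\langle c\rangle$.

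No letter $c^{\pm1}$ cancels. This is clear for a subword $ck_jc^{-1}$. In a subword $c^{-1}\kappa(z')^{-1}k_j\kappa(z)c$, the middle element maps $z$ to $z'$. If it were $1$, we would have $z=z'$, and then $k_j=1$. So $\omega$ is a non-trivial reduced word.

Each position $p$ in $\omega$ satisfies $px\in Z$. Thus $x(\Phi(\omega))\subset B$, and $\omega$ is admissible. By (S2), applied at a stage containing the letters of $\omega$, we have $\bar\omega\neq1$. Since $\Gamma$ acts essentially freely, the claim follows.

The self-adjoint unitary $u_t=\sum_\gamma u_\gamma1_{\{x:\,tx=\gamma x\}}\in M$ normalizes $A$ and induces $t$. As $\pi|_H$ is injective, the claim shows that a non-trivial reduced word in $u_t$ and the $u_h$, $h\in H$, induces a transformation without fixed points. Its expectation onto $A$ is then zero, and so is its trace. Therefore $L(H)$ and $u_t$ generate a copy of $L(H*\Z/2)$. This proves (2).
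\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and Corollary \ref{cor: effros}]
The algebra $L(H_T*\Z/2)$ is Haagerup and strictly contains $L(H_T)$. So Theorem \ref{thm: reduction} shows that $H_T\in\cM$ if and only if $T$ is well-founded. Take $H_0$ trivial. With Lemma \ref{lem: upper}, the Borel maps $T\mapsto H_T$ and $T\mapsto L(H_T)$ show that $\cM$ and the set of maximal Haagerup subalgebras are complete coanalytic.

Now let $H\in\cH$. If $\pi(H)$ has finite index, then it is thick, and we apply Lemma \ref{lem: space} and part (1). Otherwise, let $\cU$ be an open neighbourhood of $H$. By Lemma \ref{lem: space}, it contains $\cU(H_0)$ for a finitely generated $H_0<H$, and $-1\notin\pi(H_0)$. Conjugation by $\Gamma$ preserves $\cH$ and $\cM$. So, by Lemma \ref{lem: pingpong}(1), we may assume that $\pi(H_0)$ is small. The map of Theorem \ref{thm: reduction} then takes its values in $\cU$, and $\cM\cap\cU$ is complete coanalytic.
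\end{proof}

\end{document}
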